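# The ε-Entropy of Log-Concave Sources and Gaussian Processes Under a Maximum-Error Constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many bits are needed to describe a Gaussian source if no sample may be wrong by more than $\varepsilon$? The answer is Kolmogorov's $\varepsilon$-entropy, for which the known upper and lower bounds differ at order $\varepsilon^2$. We determine it exactly. For every log-concave source $X$ and every $\varepsilon>0$, it equals $h(X)-h(X \bmod 2\varepsilon)$, whereas for log-convex densities on a half-line a uniform scalar quantizer is optimal. In both cases we also find the full rate-distortion function when the error bound may fail with a given probability. For stationary Gaussian sources with a continuous positive spectrum, we show that the gap to the Shannon lower bound is $\exp(-(\pi^2\sigma_I^2+o(1))/\varepsilon^2)$, where $\sigma_I^2$ is the interpolation error variance.

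## I. Introduction

The least information needed to reproduce a random variable within $\varepsilon$ with probability one was introduced by Kolmogorov [1]. Posner and Rodemich [2] identified it with the optimal rate of block codes that meet the error bound on every sample, and called it the absolute epsilon entropy; see also [3]. It is the benchmark for near-lossless image coding [4] and for error-bounded compression of scientific data [5].

At high resolution, rate-distortion functions approach the Shannon lower bound [6], [7], which here is $h(X)-\log 2\varepsilon$. When that bound is not attained, exact evaluations are rare; the main example is the work of Tan and Yao on absolute error [8]. For the maximum-error constraint, Watanabe [9] bounded the gap by $\varepsilon^2/6\sigma^2$ for the Gaussian source and gave a similar bound for the Laplace source. Recently, Cont and Heidari [10] obtained brackets of width $O(\varepsilon^2)$ for stationary sources, including Gaussian autoregressions. They also found exact values for certain piecewise uniform sources, which attain the Shannon lower bound. To our knowledge, the value for the Gaussian source has not been determined at any $\varepsilon$.

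What is this value? When does block coding improve on rounding each sample to a grid? We answer both questions for all log-concave densities and for all log-convex densities on a half-line. For Gaussian sources with memory, we show that the gap to the Shannon lower bound is exponentially small, and we determine the exponent.

## II. Problem statement

Logarithms are natural. We write $H$, $h$ and $D$ for entropy, differential entropy and relative entropy.

**Definition 1.** The $\varepsilon$-entropy of a random vector $X$ in $\mathbb R^n$ is
$$R_X(\varepsilon):=\inf\{I(X;Y):\ \|X-Y\|_\infty\le\varepsilon\ \text{a.s.}\}.$$
For scalar $X$ and $0\le\delta\le1$, we also define
$$R_X(\varepsilon,\delta):=\inf\{I(X;Y):\ P(|X-Y|>\varepsilon)\le\delta\}.$$

Dividing $X$ by $2\varepsilon$ reduces both problems to $2\varepsilon=1$. We use this normalization whenever $\varepsilon$ is not displayed, and then write $R_X$ and $R_{X,\delta}$. Let $B(x):=x+[-\frac12,\frac12]^n$, and let $U$ be uniform on $B(0)$. For scalar $X$, put
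$$K:=\lfloor X\rfloor,\qquad V:=X-K .$$

**Assumption 2 (Scalar source).** The density $p$ of $X$ is of one of two types.

1. *Log-concave:* $p$ is positive exactly on an open interval of length greater than $1$, possibly unbounded, and $\log p$ is concave there.
2. *Log-convex:* $p$ is positive exactly on $(0,\infty)$, and $\log p$ is convex there.

The length condition excludes only the trivial case in which a constant $Y$ is admissible. The first type includes the Gaussian, Laplace and logistic laws. The second includes the shifted Pareto laws, and the gamma and Weibull laws with shape at most one.

## III. Results

### A. Memoryless sources

We start with two standard facts and include their short proofs. The letter $Q$ always denotes a probability measure.

**Lemma 3 (Variational formula).** We have $R_X=\inf_Q E[-\log Q(B(X))]$. If $h(X)$ is finite, then
$$R_X=h(X)+\Gamma(X),\qquad \Gamma(X):=\inf_Q D(P_X\,\|\,Q*P_U).\tag{1}$$
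Moreover, $\Gamma(X+X')\le\Gamma(X)$ whenever $X'$ is independent of $X$.

*Proof.* If $Y$ is admissible, then $P_{Y|X=x}$ is concentrated on $B(x)$. Hence $D(P_{Y|X=x}\|P_Y)\ge-\log P_Y(B(x))$. Conversely, let $P_{Y|X=x}$ be $Q$ conditioned on $B(x)$. Then $I(X;Y)\le E\,D(P_{Y|X}\|Q)=E[-\log Q(B(X))]$.

The function $x\mapsto Q(B(x))$ is the density of $Q*P_U$, which gives (1). The last claim follows by replacing $Q$ with $Q*P_{X'}$ and using data processing. ∎

**Theorem 4 (Optimality conditions; cf. Berger [11], Csiszár [12]).** Let $X$ be scalar with density $p$, let $c\ge0$, and put $a(x):=Q(B(x))$. Suppose that $c+a(X)>0$ a.s., and that $\nu:=p/(c+a)$, taken as zero where $p=0$, satisfies
$$\int_{B(y)}\nu(x)\,dx\le\int_{\mathbb R}\nu(x)a(x)\,dx\qquad\text{for all }y\in\mathbb R.\tag{2}$$

1. If $c=0$, then $R_X=-E\log a(X)$.
2. If $c>0$, then for all $\delta$,
$$R_{X,\delta}\ge\Lambda_c(\delta):=\delta\log c+(1-\delta)\log(1+c)-E\log(c+a(X)).\tag{3}$$
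Equality holds at $\delta_c:=E[c(1-a(X))/(c+a(X))]$.

In both cases $Q$ is the law of an optimal reproduction. If such a $Q$ exists for every $c>0$, then
$$R_{X,\delta}=\max\Big\{0,\ \sup_{c>0}\Lambda_c(\delta)\Big\},\qquad 0<\delta<1.\tag{4}$$

*Proof.* Put $\kappa(x,y):=(c+\mathbb 1\{y\in B(x)\})/(c+a(x))$. Since $\int\nu\,(c+a)=1$, condition (2) says that $\int\kappa(x,y)p(x)\,dx\le1$ for all $y$. The Donsker–Varadhan inequality then gives $I(X;Y)\ge E\log\kappa(X,Y)$ for every $Y$. This proves both lower bounds.

The channel $\kappa(x,y)Q(dy)$ violates the error bound with probability $\delta_c$, where $\delta_0=0$. It satisfies $I(X;Y)\le E\,D(P_{Y|X}\|Q)=E\log\kappa(X,Y)$, so it attains the lower bound. Its output law has density at most $1$ with respect to $Q$, and therefore equals $Q$.

The function $\delta\mapsto R_{X,\delta}$ is convex, finite for $\delta>0$, and zero at $\delta=1$. At any $\delta\in(0,1)$ where it is positive, it thus has a supporting line of negative slope. The $\Lambda_c$ are supporting lines, and their slopes $-\log(1+1/c)$ take every negative value. This proves (4). ∎

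The difficulty is to find $Q$. We first construct a candidate for $a$ by applying Erokhin's reverse water-filling [13] to each residue class $x+\mathbb Z$ separately.

**Definition 5.** Let $p$ be log-concave. The periodization $w(x):=\sum_{j\in\mathbb Z}p(x+j)$ is positive and bounded, and on $[0,1)$ it is the density of $V$. For $c\ge0$, let $\lambda_c(x)$ be the unique positive solution $\lambda$ of
$$\sum_{j\in\mathbb Z}\big(p(x+j)-c\lambda\big)_+=\lambda .$$
Put
$$a_c(x):=\Big(\frac{p(x)}{\lambda_c(x)}-c\Big)_+,\qquad F_c(x):=\sum_{j\le0}a_c(x+j).$$

The function $\lambda_c$ has period $1$, and $\lambda_0=w$. By construction,
$$\sum_{j\in\mathbb Z}a_c(x+j)=1\qquad\text{for all }x.\tag{5}$$

**Theorem 6 (Main Theorem).** Let $X$ satisfy Assumption 2.

**I.** If $p$ is log-concave, then $R_X=H(K\mid V)=h(X)-h(V)$. In the original units,
$$R_X(\varepsilon)=h(X)-h(X\bmod 2\varepsilon).\tag{6}$$
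An optimal reproduction has distribution function $F_0(y-\frac12)$ at all points of continuity.

**II.** If $p$ is log-concave and $0<\delta<1$, then $R_{X,\delta}$ is given by (3) and (4) with $a=a_c$. At $\delta=\delta_c$, an optimal reproduction has distribution function $F_c(y-\frac12)$ at all points of continuity.

**III.** If $p$ is log-convex, then $R_X=H(K)$, and $Y=K+\frac12$ is optimal. For $0<\delta<1$, the rate $R_{X,\delta}$ is given by (3) and (4) with $a(x)=\alpha_{\lfloor x\rfloor}$. Here
$$\alpha_j:=\big(P(K=j)/\lambda-c\big)_+ ,$$
and $\lambda>0$ is chosen so that $\sum_j\alpha_j=1$.

Summing translates, as in the definition of $F_c$, is the usual way to invert a convolution with the uniform law [14]. However, $a_c$ was built on each residue class without regard to the others, so the result need not be a positive measure. The following lemma shows that log-concavity guarantees this.

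**Lemma 7 (Monotonicity).** If $p$ is log-concave, then $F_c$ is nondecreasing, with limits $0$ at $-\infty$ and $1$ at $+\infty$.

*Proof.* Fix $x<x'$ and put $d_j:=a_c(x'+j)-a_c(x+j)$. By (5), $\sum_jd_j=0$. Suppose that $d_i<0<d_j$ for some $i<j$. Then
$$\frac{p(x+i)}{\lambda_c(x)}>\frac{p(x'+i)}{\lambda_c(x')},\qquad \frac{p(x'+j)}{\lambda_c(x')}>\frac{p(x+j)}{\lambda_c(x)} .$$
Multiplying these inequalities gives
$$p(x+i)\,p(x'+j)>p(x'+i)\,p(x+j).$$
The two points on the right lie between the two points on the left and have the same sum. This contradicts log-concavity.

Consequently, either $d_i\ge0$ for all $i\le0$, or $d_j\le0$ for all $j>0$. In both cases,
$$F_c(x')-F_c(x)=\sum_{i\le0}d_i=-\sum_{j>0}d_j\ge0 .$$
The limits follow from (5), because $F_c(x+m)=\sum_{j\le m}a_c(x+j)$ for integers $m$. ∎

*Proof of Cases I and II.* By Lemma 7, the right-continuous version of $F_c(y-\frac12)$ is the distribution function of a probability measure $Q$. For all but countably many $x$,
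$$Q(B(x))=F_c(x)-F_c(x-1)=a_c(x).$$
Since $c+a_c=\max\{c,p/\lambda_c\}$, we have $\nu\le\lambda_c$, with equality wherever $a_c>0$. Periodicity and (5) give
$$\int_{B(y)}\nu\le\int_0^1\lambda_c=\int_{\mathbb R}\lambda_c\,a_c=\int_{\mathbb R}\nu\,a_c .$$
Thus (2) holds for every $c\ge0$, and Theorem 4 proves Case II. For $c=0$, it gives $R_X=E\log(w(X)/p(X))=h(X)-h(V)$. This equals $H(K\mid V)$, because $p(v+j)/w(v)=P(K=j\mid V=v)$. ∎

*Proof of Case III.* For $j\ge0$, let $p_j(v):=p(j+v)/P(K=j)$ be the density of $V$ given $K=j$. By log-convexity, $p_{j+1}/p_j$ is nondecreasing on $(0,1)$. Hence $\int_0^vp_{j+1}\le\int_0^vp_j$ for all $v\in[0,1]$.

Let $Q$ put mass $\alpha_j$ at $j+\frac12$, so that $a(x)=\alpha_{\lfloor x\rfloor}$ for almost all $x>0$. Then $\nu(j+v)\le\lambda p_j(v)$, with equality if $\alpha_j>0$. It follows that $\int\nu a=\lambda$, and that
$$\int_{j+v}^{j+1+v}\nu\le\lambda\Big(1-\int_0^vp_j+\int_0^vp_{j+1}\Big)\le\lambda .$$
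A unit interval that starts to the left of $0$ has $\nu$-mass at most $\int_0^1\nu\le\lambda$. So (2) holds for every $c\ge0$, and Theorem 4 applies. For $c=0$ we have $\alpha_j=P(K=j)$, which gives $R_X=H(K)$. ∎

**Corollary 8 (Closed forms).**

1. For $X\sim N(0,\sigma^2)$, put $q:=\exp(-\pi^2\sigma^2/2\varepsilon^2)$. Then
$$R_X(\varepsilon)=\log\frac{\sigma\sqrt{2\pi e}}{2\varepsilon}+G(\sigma/\varepsilon),\qquad G(\sigma/\varepsilon):=\sum_{j\ge1}\frac{2(-1)^{j-1}q^{j^2+j}-q^{2j}}{j\,(1-q^{2j})}.$$
The gap $G$ equals the relative entropy of $X\bmod2\varepsilon$ with respect to the uniform law. It satisfies $G\ge q^2$, and $G=q^2+O(q^4)$ as $q\to0$.
2. For the Laplace density $e^{-|x|/b}/2b$, put $\tau:=\varepsilon/b$. Then
$$R_X(\varepsilon)=\log\coth\tau+\frac{\arctan(\sinh\tau)}{\sinh\tau}.$$

The integrals are evaluated in Appendix A.

**Remark 9.** For a log-concave source, the entropy-coded uniform quantizer loses exactly $H(K)-H(K\mid V)=I(K;V)$. For the Gaussian source at $\varepsilon=\sigma$, the gap to the Shannon lower bound is about $5.2\cdot10^{-5}$ nats, whereas the bound $\varepsilon^2/6\sigma^2$ of [9] is about $0.17$ nats.

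### B. Gaussian sources with memory

**Definition 10.** Let $(X_i)_{i\in\mathbb Z}$ be a centered stationary Gaussian process whose spectral density $S$ is continuous and strictly positive. Write $\langle\cdot\rangle$ for the average over $\theta\in[-\pi,\pi]$, and $T_n(S)$ for the $n\times n$ Toeplitz matrix with entries $\langle S e^{\mathrm i(j-l)\theta}\rangle$. We normalize $S$ so that $T_n(S)$ is the covariance of $X^n=(X_1,\dots,X_n)$. Put
$$\sigma_{\min}^2:=\min S,\qquad \sigma_I^2:=\langle1/S\rangle^{-1},\qquad \sigma_P^2:=\exp\langle\log S\rangle .$$

By the formulas of Kolmogorov and Szegő [15], $\sigma_P^2$ is the variance of $X_0$ given the past, and $\sigma_I^2$ is its variance given all other samples. Product measures in Lemma 3 show that $R_{X^n}(\varepsilon)$ is subadditive in $n$. The rate of the process and its gap to the Shannon lower bound are therefore
$$\bar R(\varepsilon):=\lim_n\frac{R_{X^n}(\varepsilon)}n=\inf_n\frac{R_{X^n}(\varepsilon)}n,\tag{7}$$
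$$\gamma(\varepsilon):=\bar R(\varepsilon)-\log\frac{\sigma_P\sqrt{2\pi e}}{2\varepsilon}=\lim_n\frac{\Gamma(X^n/2\varepsilon)}{n}.$$

**Theorem 11.** The gap has the following properties.

**I.** For every $\varepsilon>0$, we have $G(\sigma_P/\varepsilon)\le\gamma(\varepsilon)\le G(\sigma_{\min}/\varepsilon)$.

**II.** Its exact exponent is
$$\lim_{\varepsilon\to0}\varepsilon^2\log\gamma(\varepsilon)=-\pi^2\sigma_I^2 .$$

Unless the process is white, $\sigma_{\min}<\sigma_I<\sigma_P$, so neither bound of Case I has the correct exponent. For example, if $X_i=\rho X_{i-1}+N_i$ with standard normal innovations, then $\sigma_I^2=1/(1+\rho^2)$.

*Proof of Case I.* Under $Q*P_U$, the fractional part of any coordinate is uniform and independent of all the other coordinates. List the coordinates in any order, and let $\sigma_i^2$ be the variance of $X_i$ given its predecessors. Apply the chain rule for relative entropy, and then data processing under reduction modulo $1$ in each term. With Corollary 8, this gives
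$$\Gamma(X^n/2\varepsilon)\ge\sum_{i=1}^nG(\sigma_i/\varepsilon).\tag{8}$$
In the natural order $\sigma_i\to\sigma_P$, which proves the lower bound.

Since $T_n(S)\succeq\sigma_{\min}^2I$, the vector $X^n$ is distributed as white Gaussian noise of variance $\sigma_{\min}^2$ plus an independent vector. Lemma 3, a product measure $Q$, and Corollary 8 give $\Gamma(X^n/2\varepsilon)\le nG(\sigma_{\min}/\varepsilon)$. ∎

For Case II, we show that the total gap of a block stays bounded even when the block is exponentially long.

**Lemma 12 (Bounded gap on long blocks).** Fix an integer $k\ge1$ and $0<\beta<2\pi$. There is $s_0=s_0(k,\beta)$ with the following property. Let $s\ge s_0$, and let $n\le e^{\beta^2s^2}$ be a multiple of $k$. Let $A$ be a real positive definite $n\times n$ matrix with $A_{ii}=s^{-2}$ for all $i$, and $A_{ij}=0$ for $|i-j|>k$. Then $X\sim N(0,A^{-1})$ satisfies $\Gamma(X)\le5$.

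The proof removes $U$ from the Gaussian density by adding a truncated imaginary noise, and shows that the result is positive on a typical set. It is given in Appendix B.

*Proof of Case II.* For the lower bound, fix $m\ge2$. Apply (8) with the indices not divisible by $m$ listed first. For all but a bounded number of multiples $i$ of $m$,
$$\sigma_i^2\le v_m:=\operatorname{Var}(X_0\mid X_j,\ 0<|j|<m).$$
The inequality $G\ge q^2$ yields $\gamma(\varepsilon)\ge m^{-1}e^{-\pi^2v_m/\varepsilon^2}$. Since $v_m\downarrow\sigma_I^2$, the lower limit is at least $-\pi^2\sigma_I^2$.

For the upper bound, fix $\eta>0$. Choose a real even trigonometric polynomial $t$, of degree at most $k$ for some $k\ge1$, with $1/S\le t\le1/S+\eta$. Let $\tilde X$ be the Gaussian process with spectral density $1/t$, and denote its gap by $\tilde\gamma$. Because $1/t\le S$, Lemma 3 gives $\gamma\le\tilde\gamma$.

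The process $\tilde X$ is autoregressive of order at most $k$. If $\bar h$ is its entropy rate, then $h(\tilde X^n)-n\bar h$ equals a constant $C_t$ for all $n\ge k$. By (1) and (7),
$$\tilde\gamma(\varepsilon)\le\frac{\Gamma(\tilde X^n/2\varepsilon)+C_t}{n}\qquad\text{for all }n\ge k.\tag{9}$$

Parseval's identity and the Cauchy–Schwarz inequality give $(u^{\mathsf T}v)^2\le(u^{\mathsf T}T_n(t)u)(v^{\mathsf T}T_n(1/t)v)$. Taking $u=T_n(t)^{-1}v$ shows that $T_n(1/t)\succeq T_n(t)^{-1}$. Hence the covariance of $\tilde X^n/2\varepsilon$ dominates $A^{-1}$, where $A:=4\varepsilon^2T_n(t)$.

This matrix has the form required in Lemma 12, with $s^2=1/(4\varepsilon^2\langle t\rangle)$. Fix $\beta<2\pi$ and take $n=k\lfloor e^{\beta^2s^2}/k\rfloor$. For small $\varepsilon$, Lemmas 3 and 12 bound the numerator in (9) by $5+C_t$. Therefore
$$\limsup_{\varepsilon\to0}\varepsilon^2\log\gamma(\varepsilon)\le-\frac{\beta^2}{4\langle t\rangle}\le-\frac{\beta^2}{4(\sigma_I^{-2}+\eta)} .$$
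Let $\beta\uparrow2\pi$ and $\eta\downarrow0$. ∎

### C. Discussion

For a scalar source with a density, the $\varepsilon$-entropy lies between $H(K\mid V)$ and $H(K)$. We have shown that log-concave sources attain the lower end and log-convex sources the upper end. The exponential law belongs to both classes, and for it $K$ and $V$ are independent.

The lower bound $H(K\mid V)$ is a continuous form of the clique bound for graph entropy [16], with the residue classes as cliques. The new point is that, under log-concavity, this one family of cliques is optimal at every $\varepsilon$ and every $\delta$. Decompositions along lattices whose spacing is the window width were used for the uniform noise channel by Oettli [17] and by Stapmanns et al. [18]. In the latter work, the curvature of a cost function decides between discrete and continuous optimal inputs.

Two questions remain open. For two-sided heavy tails the construction can fail. For the Cauchy law, $F_0(x)$ is asymptotic to a multiple of $1/(|x|w(x))$ as $x\to-\infty$, and so is not monotone. For sources with memory, we have found the exponent of the gap, but not its value at fixed $\varepsilon$.

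## Appendix A. Proof of Corollary 8

We normalize $2\varepsilon=1$. Case I of Theorem 6 then reads $R_X=h(X)+\int_0^1w\log w$.

*1) Gaussian source.* Poisson summation and the Jacobi triple product give
$$w(v)=1+2\sum_{j\ge1}q^{j^2}\cos2\pi jv=\prod_{m\ge1}(1-q^{2m})\,\big|1+q^{2m-1}e^{2\pi \mathrm iv}\big|^2 .$$
Expanding the logarithm of each factor yields
$$\log w(v)=\sum_{j\ge1}\frac{2(-1)^{j-1}q^{j}\cos2\pi jv-q^{2j}}{j\,(1-q^{2j})}.$$
Since $\int_0^1w(v)\cos2\pi jv\,dv=q^{j^2}$, we obtain the series for $G$. This is the classical series for the entropy of the wrapped normal law.

For the lower bound, note that $\int_0^1e^{2q\cos2\pi v}dv=\sum_{j\ge0}q^{2j}/(j!)^2\le e^{q^2}$. The Donsker–Varadhan inequality with the test function $2q\cos2\pi v$ gives $G\ge2q^2-q^2=q^2$.

*2) Laplace source.* The normalized density is $\tau e^{-2\tau|x|}$. Thus $h(X)=1-\log\tau$ and $w(v)=\tau\cosh(\tau(2v-1))/\sinh\tau$. A primitive of $\cosh u\,\log\cosh u$ is $\sinh u\,\log\cosh u-\sinh u+\arctan(\sinh u)$. Hence
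$$\int_0^1w\log w=\log(\tau\coth\tau)-1+\frac{\arctan(\sinh\tau)}{\sinh\tau}.$$
Adding $h(X)$ gives the result. ∎

## Appendix B. Proof of Lemma 12

### A. Prerequisites

Constants denoted by $C$ depend only on $k$ and $\beta$. All $o(1)$ terms refer to $s\to\infty$ and are uniform in all other parameters. Positive definiteness gives $|A_{ij}|\le s^{-2}$. We take $s$ so large that the absolute row sums of $A$ are at most $1$; in particular, $A\preceq I$.

Let $L$ be independent of $U$, with i.i.d. coordinates of logistic density
$$\frac{\pi}{2\cosh^2\pi l}\le2\pi e^{-2\pi|l|}.\tag{10}$$
For real $g$,
$$E\,e^{-\mathrm igL_1}=\frac{g/2}{\sinh(g/2)}=\frac1{E\,e^{-gU_1}}.\tag{11}$$
Thus adding $\mathrm iL$ formally cancels adding $U$. This identity underlies the moment representation of the Bernoulli polynomials [19]. A Gaussian density grows too fast in imaginary directions for it to apply directly, so we need a truncated version.

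**Lemma 13.** If $f$ is entire and $f(0)=0$, then for all $r\ge0$,
$$\big|E[f(U_1+\mathrm iL_1);\,|L_1|\le r]\big|\le C(1+r)e^{-2\pi r}\max_{|\operatorname{Re}z|\le\frac12,\ |\operatorname{Im}z|\le r}|f(z)| .$$

*Proof.* For $r\le1$ the bound is trivial. Otherwise, let $f_1$ be the primitive of $f$ with $f_1(0)=0$. Integrate over $U_1$ and use $\sin^2\pi(\pm\frac12+\mathrm il)=\cosh^2\pi l$. The expectation becomes the integral of $\pi f_1(z)/(2\mathrm i\sin^2\pi z)$ along the two vertical sides of the rectangle, oriented counterclockwise.

By the residue theorem, the integral around the whole rectangle is $f(0)=0$. On the horizontal sides, $|\sin\pi z|\ge\sinh\pi r$ and $|f_1|\le(r+\frac12)\max|f|$. This gives the bound. ∎

Split a vector in $\mathbb C^n$ into $m=n/k$ consecutive blocks $z_1,\dots,z_m\in\mathbb C^k$, and put $z_{m+1}:=0$. The matrix $A$ is block tridiagonal, with blocks $A^{j,l}$. For a block $z$, let $\ell(z):=\|\operatorname{Im}z\|_1$. Set $T:=\beta s^2$, and let $\chi$ be the indicator that
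$$\ell(z_j)+\ell(z_{j+1})\le T\qquad\text{for all }1\le j\le m.$$
For $g\in[-4\pi-3,4\pi+3]^n$, define
$$\Xi(g):=E\big[\exp(-g^{\mathsf T}Z-\tfrac12Z^{\mathsf T}AZ)\,\chi(Z)\big].$$
We write $\Xi_0$ when $Z=\mathrm iL$, and $\Xi_1$ when $Z=U+\mathrm iL$.

In either case, let $\mu$ be the law of one block of $Z$, and let $g^j$ be the $j$-th block of $g$. Then
$$\Xi(g)=\int\prod_{j=1}^mW_j(z_j)J_j(z_j,z_{j+1})\,\mu(dz_j),$$
where $A^{m,m+1}:=0$ and
$$W_j(z):=e^{-z^{\mathsf T}g^j-\frac12z^{\mathsf T}A^{j,j}z},\qquad J_j(z,z'):=e^{-z^{\mathsf T}A^{j,j+1}z'}\,\mathbb 1\{\ell(z)+\ell(z')\le T\}.$$

All coordinates have real part in $[-\frac12,\frac12]$. Therefore
$$|W_j(z)|\le Ce^{\ell(z)^2/2s^2},\qquad |J_j(z,z')|\le Ce^{\ell(z)\ell(z')/s^2}.\tag{12}$$
Together with the truncation in $J_j$, this gives, for a fixed constant $C_1$,
$$|W_j(z)J_j(z,z')|\le C_1e^{\beta\ell(z)}.\tag{13}$$
If $\ell(z)+\ell(z')\le\sqrt s$, the quadratic terms in the exponents are at most $C/s$ in modulus. For large $s$, it follows that
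$$|W_j(z)J_j(z,z')-e^{-z^{\mathsf T}g^j}|\le \frac Cs+Ce^{\beta\ell(z)}\,\mathbb 1\{\ell(z)+\ell(z')>\sqrt s\}.\tag{14}$$

Define the norm $\|\phi\|:=\int|\phi|\,e^{\beta\ell}\,d\mu$. Since $\beta<2\pi$, (10) gives $\|1\|<\infty$. Let $\rho(z')$ be the integral of the right side of (14) against $\mu(dz)$. By dominated convergence, $\rho(0)=o(1)$ and $\|\rho\|=o(1)$.

Finally, by (11), the integral $\int e^{-z^{\mathsf T}g^j}\mu(dz)$ is real and at least some constant $b>0$. In the case of $\Xi_1$, it equals $1$.

### B. Proof of Lemma 12

*Step A: $\Xi_0$ and $\Xi_1$ are positive.* We integrate the blocks from left to right. Put $\Phi_1:=1$ and
$$d_j:=\int\Phi_j(z)W_j(z)J_j(z,0)\,\mu(dz),\qquad \Phi_{j+1}(z'):=\frac1{d_j}\int\Phi_j(z)W_j(z)J_j(z,z')\,\mu(dz).$$
Provided that no $d_j$ vanishes, $\Xi=d_1\cdots d_m$. The measure $\mu$ is invariant under complex conjugation. By induction, $\Phi_j(\bar z)=\overline{\Phi_j(z)}$ and $d_j$ is real.

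Put $\eta:=\min\{1,b/4C_1\}$ and $M:=\max\{1,2C_1(\|1\|+1)/b\}$. We claim that for large $s$ and all $j$,
$$|\Phi_j|\le M,\qquad\|\Phi_j-1\|\le\eta .$$
This holds for $j=1$. If it holds for $j$, then (13) and (14) give
$$\Big|d_j-\int e^{-z^{\mathsf T}g^j}\mu(dz)\Big|\le C_1\eta+\rho(0)\le b/2 .$$
Hence $d_j\ge b/2$, and $|\Phi_{j+1}|\le2C_1\|\Phi_j\|/b\le M$. Since $\Phi_{j+1}(0)=1$, (14) also gives
$$|\Phi_{j+1}(z')-1|\le\frac{2M}b\big(\rho(z')+\rho(0)\big).$$
Thus $\|\Phi_{j+1}-1\|=o(1)$, uniformly in $j$. This closes the induction and proves $\Xi>0$.

Integrating from right to left gives functions $\tilde\Phi_j$, with $\tilde\Phi_m=1$, that obey the same bounds.

*Step B: $\log\Xi_1$ is almost constant.* We show that for large $s$ and every coordinate $i$,
$$|\partial_{g_i}\log\Xi_1(g)|\le e^{-\beta^2s^2/2}.\tag{15}$$
Let $i$ belong to block $j$, and let $\zeta$ denote the corresponding coordinate of $z$. The normalizing factors cancel, so
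$$-\partial_{g_i}\log\Xi_1=\frac{\int_{\ell\le T}\zeta\,\Phi_jW_j\tilde\Phi_j\,d\mu}{\int_{\ell\le T}\Phi_jW_j\tilde\Phi_j\,d\mu}.$$
Step A gives $\|\Phi_j\tilde\Phi_j-1\|=o(1)$. By (13) and (14) with $z'=0$, the denominator is $1+o(1)$.

In the numerator, write $\Phi_j$ and $\tilde\Phi_j$ as integrals over the neighboring blocks $z_-$ and $z_+$. At an end of the chain, set the missing block to $0$ and omit its integral. The factors $\Phi_{j-1}(z_-)$, $\tilde\Phi_{j+1}(z_+)$ and the reciprocal normalizers are bounded, and they do not depend on $\zeta$.

Fix all variables except $\zeta$. Put $\ell_\pm:=\ell(z_\pm)$, and let $\ell'$ be the contribution of the other $k-1$ coordinates to $\ell(z)$. By symmetry, assume $\ell_-\ge\ell_+$. The truncation then reads
$$|\operatorname{Im}\zeta|\le r:=T-\ell'-\ell_- ,$$
and only $r\ge0$ contributes. With $\ell_0:=\ell'+r$, we have $\ell_-+\ell_0=T$ and $\ell_0+\ell_+\le T$.

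Apart from the truncation, the integrand is an entire function of $\zeta$ that vanishes at $0$. By (12), its modulus on the rectangle of Lemma 13 is at most
$$C(1+T)\exp\frac{\frac12\ell_-^2+\ell_-\ell_0+\frac12\ell_0^2+\ell_0\ell_++\frac12\ell_+^2}{s^2}\le C(1+T)\exp\Big(\frac{T^2}{2s^2}+\beta\ell_+\Big).$$
Integration over $\zeta$ contributes the factor $C(1+T)e^{-2\pi r}$, by Lemma 13. By (10), the density of the remaining variables is at most $Ce^{-2\pi(\ell_-+\ell'+\ell_+)}$. The product of these three bounds is at most $C(1+T)^2\exp(T^2/2s^2-2\pi T)$.

The remaining variables range over a set of volume at most $(2T)^{3k}$. The modulus of the numerator is therefore at most
$$C(1+T)^{3k+2}\exp\big(-(2\pi\beta-\tfrac12\beta^2)s^2\big).$$
Since $2\pi\beta-\frac12\beta^2>\frac12\beta^2$, this proves (15).

*Step C: the reproduction law.* Let $p$ be the density of $X$, extended to $\mathbb C^n$. It satisfies $p(x+z)=p(x)\exp(-z^{\mathsf T}Ax-\frac12z^{\mathsf T}Az)$. Define
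$$\psi(y):=E[p(y+\mathrm iL)\chi(\mathrm iL)],\qquad \Omega_l:=\{x:\|Ax\|_\infty\le4\pi+l\},\quad l=0,1,2,3.$$
If $x\in\Omega_l$ and $l\le2$, then $B(x)\subseteq\Omega_{l+1}$. By Step A, $\psi(y)=p(y)\Xi_0(Ay)>0$ on $\Omega_3$. By Fubini's theorem,
$$\int_{B(x)}\psi=p(x)\,\Xi_1(Ax)\qquad\text{for }x\in\Omega_2.\tag{16}$$

Let $\Pi$ be the coordinatewise projection onto $[-4\pi-2,4\pi+2]^n$, and put $F(x):=\log\Xi_1(\Pi(Ax))$. By (15) and $n\le e^{\beta^2s^2}$, the function $F$ is $1$-Lipschitz in $Ax$ for the Euclidean norm. Moreover, $AX\sim N(0,A)$ with $A\preceq I$. The Gaussian Poincaré and concentration inequalities [20] therefore give
$$\operatorname{Var}F(X)\le1,\qquad \log Ee^{F(X)}\le EF(X)+\tfrac12 .$$

If $B(x)$ meets $\Omega_1$, then $x\in\Omega_2$ and $\psi>0$ on $B(x)$. By (16),
$$N:=\int_{\Omega_1}\psi=\int dx\int_{B(x)\cap\Omega_1}\psi\le Ee^{F(X)}\le e^{EF(X)+1/2}.$$
Let $Q$ have density $\psi\mathbb 1_{\Omega_1}/(2N)+p/2$. For $x\in\Omega_0$, the first term and (16) give
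$$\log\frac{p(x)}{Q(B(x))}\le\log2+\tfrac12+EF(X)-F(x).$$
For every $x$, the second term and Jensen's inequality give
$$Q(B(x))\ge\tfrac12p(x)e^{-\operatorname{tr}A/24}\ge\tfrac12p(x)e^{-n}.$$

Each coordinate of $AX$ has variance $s^{-2}$, so $P(X\notin\Omega_0)\le2ne^{-8\pi^2s^2}\le2/n$. Altogether,
$$\Gamma(X)\le\log2+\tfrac12+E|F(X)-EF(X)|+n\,P(X\notin\Omega_0)\le\log2+\tfrac72<5 .$$
This proves Lemma 12. ∎

## References

[1] A. N. Kolmogorov, "On the Shannon theory of information transmission in the case of continuous signals," *IRE Trans. Inf. Theory*, vol. 2, no. 4, pp. 102–108, 1956.

[2] E. C. Posner and E. R. Rodemich, "Epsilon entropy and data compression," *Ann. Math. Statist.*, vol. 42, no. 6, pp. 2079–2125, 1971.

[3] J. A. Bucklew, "A note on the absolute epsilon entropy," *IEEE Trans. Inf. Theory*, vol. 37, no. 1, pp. 142–144, 1991.

[4] M. J. Weinberger, G. Seroussi, and G. Sapiro, "The LOCO-I lossless image compression algorithm: Principles and standardization into JPEG-LS," *IEEE Trans. Image Process.*, vol. 9, no. 8, 2000.

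[5] S. Di and F. Cappello, "Fast error-bounded lossy HPC data compression with SZ," in *Proc. IEEE IPDPS*, 2016.

[6] Yu. N. Lin'kov, "Evaluation of ε-entropy of random variables for small ε," *Probl. Inf. Transm.*, vol. 1, no. 2, pp. 12–18, 1965.

[7] V. Kostina, "Data compression with low distortion and finite blocklength," *IEEE Trans. Inf. Theory*, vol. 63, no. 7, 2017.

[8] H. H. Tan and K. Yao, "Evaluation of rate-distortion functions for a class of independent identically distributed sources under an absolute-magnitude criterion," *IEEE Trans. Inf. Theory*, vol. 21, no. 1, 1975.

[9] K. Watanabe, "Rate-distortion bounds for an ε-insensitive distortion measure," arXiv:1302.6315, 2013.

[10] R. Cont and M. Heidari, "Deterministic causal quantization with bounded error: Adaptive reconstruction and entropy bounds," arXiv:2610.35933, 2026.

[11] T. Berger, *Rate Distortion Theory*. Prentice-Hall, 1971.

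[12] I. Csiszár, "On an extremum problem of information theory," *Studia Sci. Math. Hungar.*, vol. 9, pp. 57–71, 1974.

[13] V. Erokhin, "ε-entropy of a discrete random variable," *Theory Probab. Appl.*, vol. 3, pp. 97–100, 1958.

[14] P. Groeneboom and G. Jongbloed, "Density estimation in the uniform deconvolution model," *Statist. Neerlandica*, vol. 57, 2003.

[15] U. Grenander and G. Szegő, *Toeplitz Forms and Their Applications*. University of California Press, 1958.

[16] I. Csiszár, J. Körner, L. Lovász, K. Marton, and G. Simonyi, "Entropy splitting for antiblocking corners and perfect graphs," *Combinatorica*, vol. 10, pp. 27–40, 1990.

[17] W. Oettli, "Capacity-achieving input distributions for some amplitude-limited channels with additive noise," *IEEE Trans. Inf. Theory*, vol. 20, no. 3, pp. 372–374, 1974.

[18] J. Stapmanns, L. Eilers, C. Dias, T. Kühn, and J.-P. Pfister, "Phase transitions of the additive uniform noise channel with peak amplitude and cost constraint," arXiv:2510.12427, 2025.

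[19] P. Sun, "Moment representation of Bernoulli polynomial, Euler polynomial and Gegenbauer polynomials," *Statist. Probab. Lett.*, vol. 77, 2007.

[20] S. Boucheron, G. Lugosi, and P. Massart, *Concentration Inequalities*. Oxford University Press, 2013.
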